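\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lin}{lin}

\begin{document}

\title{One exact sequence for powers of sums of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\subset A$ and $J\subset B$ be ideals of polynomial rings over a field $k$. We present $(A\otimes_kB)/(I+J)^n$ as the kernel of a surjection between two direct sums of modules $A/I^a\otimes_kB/J^b$. The bounds of H\`a, Trung and Trung for its depth and regularity follow from one application of the depth lemma. The same construction gives short proofs of their formulae for consecutive quotients and for large powers.
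\end{abstract}

\maketitle

\section*{Introduction}

Let $A=k[x_1,\dots,x_r]$ and $B=k[y_1,\dots,y_s]$ be polynomial rings over an arbitrary field, and put $R=A\otimes_kB$. Let $I\subset A$ and $J\subset B$ be nonzero proper homogeneous ideals. The ring $R/(I+J)$ is the tensor product of $A/I$ and $B/J$, so its depth and regularity are obtained by addition. For higher powers of $I+J$, the main theorem of H\`a, N.V. Trung and T.N. Trung \cite[Theorem 2.4]{HTT} is the following.
\medskip

\noindent{\bf Theorem \ref{main}.}
For every $n\ge1$,
\begin{align*}
\depth R/(I+J)^n\ge\min_{\substack{1\le i\le n-1\\ 1\le j\le n}}
\{&\depth A/I^{n-i}+\depth B/J^i+1,\\[-3mm]
&\depth A/I^{n-j+1}+\depth B/J^j\},\\[1mm]
\reg R/(I+J)^n\le\max_{\substack{1\le i\le n-1\\ 1\le j\le n}}
\{&\reg A/I^{n-i}+\reg B/J^i+1,\\[-3mm]
&\reg A/I^{n-j+1}+\reg B/J^j\}.
\end{align*}
(For $n=1$ only the term with $j=1$ is present.)
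\medskip

Each bound involves two families of terms. We show that these families are the two other modules of a short exact sequence
$$0\to R/(I+J)^n\to\bigoplus_{j=1}^{n}A/I^{n-j+1}\otimes_kB/J^j\to\bigoplus_{i=1}^{n-1}A/I^{n-i}\otimes_kB/J^i\to0.$$
Exactness is visible in a suitable vector space basis of $R$, where the sequence falls apart into copies of $0\to k\to k^m\to k^{m-1}\to0$. Theorem \ref{main} is then the depth lemma and its analogue for regularity.

The earlier arguments proceed step by step. The proof in \cite{HTT} builds $(I+J)^n$ by adding one product $I^{n-i}J^i$ at a time. At each step it computes an intersection, uses two exact sequences, and applies the formulae of Hoa and Tam \cite{HT} for products of ideals. The two ends of the chain are treated separately. H\`a, Nguyen, Trung and Trung \cite[Theorem 4.2]{HNTT} shorten each step to one Mayer--Vietoris sequence, but still need the induction, the product formulae and the removal of two boundary terms. Nguyen and Vu \cite{NV} use Betti splittings to prove that the bounds are equalities in characteristic zero and for monomial ideals. In their study of associated primes, Nguyen and Tran \cite[proof of Theorem 4.1]{NT} filter $R/(I+J)^n$ with factors $A/I^i\otimes_kJ^{n-i}/J^{n-i+1}$. The bounds can also be deduced from that filtration, by an induction followed by a second estimate for the factors. The proof below has no induction, no intersections or product formulae to compute, and no boundary terms to remove.

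The ingredients are familiar. Bases compatible with given ideals are used to compute intersections in \cite[Lemma 3.1]{HNTT} and \cite[Lemma 2.2]{SW}. For $I=(x)$ and $J=(y)$, our sequence is the one attached to the corners of the staircase of $(x,y)^n$; see \cite[Chapter 3]{MS} for such staircases. Our contribution is to observe that this sequence is exact for arbitrary $I$ and $J$, and to base the proofs on it.

Section 1 recalls standard facts on Tor, and Section 2 proves the main theorem. The remaining sections are not needed for it. They derive the other three principal results of \cite{HTT}, namely Theorems 3.3, 4.6 and 5.6 there, from the same construction.

\section{Preliminaries}

For a finitely generated graded module $M$ over a polynomial ring $S$ we have
$$\depth M=\dim S-\pd M,\qquad \reg M=\max\{j-i\mid\Tor_i^S(k,M)_j\ne0\},$$
where $\pd M=\max\{i\mid \Tor^S_i(k,M)\neq0\}$; see \cite[Chapters 19 and 20]{E}. We put $\depth0=\infty$ and $\reg0=-\infty$. On a finite direct sum, depth is the minimum and regularity is the maximum over the summands. If $0\to L\to M\to N\to0$ is exact, the long exact sequence of Tor gives
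\begin{equation}\label{ses}
\begin{aligned}
\depth L&\ge\min\{\depth M,\ \depth N+1\},\\
\reg L&\le\max\{\reg M,\ \reg N+1\}.
\end{aligned}
\end{equation}

\begin{lemma}\label{tensor}
Let $M$ and $N$ be nonzero finitely generated graded modules over $A$ and $B$, respectively. There are natural graded isomorphisms
$$\Tor^R_l(k,M\otimes_kN)\cong\bigoplus_{p+q=l}\Tor^A_p(k,M)\otimes_k\Tor^B_q(k,N).$$
Consequently, $\depth M\otimes_kN=\depth M+\depth N$ and $\reg M\otimes_kN=\reg M+\reg N$.
\end{lemma}

\begin{proof}
These Tor modules are the homology of the Koszul complexes on the variables, and $K(x,y;M\otimes_kN)=K(x;M)\otimes_kK(y;N)$. Over a field, homology commutes with tensor products.
\end{proof}

Throughout, $Q=I+J\subset R$, and ideals of $A$ and $B$ keep their names when extended to $R$.

\section{Depth and regularity of $R/(I+J)^n$}

Set $M_0=0$, and for $n\ge1$ set
$$M_n=\bigoplus_{j=1}^nR/(I^{n-j+1}+J^j)=\bigoplus_{j=1}^nA/I^{n-j+1}\otimes_kB/J^j.$$

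\begin{proposition}\label{sequence}
For every $n\ge1$ there is an exact sequence of graded $R$-modules
$$0\longrightarrow R/Q^n\overset{\Delta}{\longrightarrow}M_n\overset{\varphi}{\longrightarrow}M_{n-1}\longrightarrow0,$$
given on representatives by
$$\Delta(z)=(z,\dots,z),\qquad\varphi(z_1,\dots,z_n)=(z_1-z_2,\dots,z_{n-1}-z_n).$$
\end{proposition}

\begin{proof}
The maps are well defined because $Q^n\subseteq I^{n-j+1}+J^j$, and because $I^{n-i}+J^i$ contains both $I^{n-i+1}+J^i$ and $I^{n-i}+J^{i+1}$. They are $R$-linear and preserve degrees, so it suffices to check exactness as vector spaces.

Extend a $k$-basis of $I^{n+1}$ successively to bases of $I^n,\dots,I,A$. The \emph{order} of a basis element $u$ is the largest $p\le n+1$ with $u\in I^p$. Do the same for $J$ in $B$. The products $uv$ form a basis of $R$. Writing $p$ and $q$ for the orders of $u$ and $v$, the ideal $I^aJ^b$ is spanned by the $uv$ with $p\ge a$ and $q\ge b$. Hence, for exponents at most $n+1$,
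\begin{equation}\label{basis}
\begin{aligned}
R/(I^a+J^b)&\ \text{ has as a basis the $uv$ with $p<a$ and $q<b$},\\
R/Q^t&\ \text{ has as a basis the $uv$ with $p+q<t$},
\end{aligned}
\end{equation}
and all other $uv$ vanish in these quotients.

The sequence is therefore a direct sum of sequences, one for each $uv$, spanned by the copies of $uv$ in the various quotients. Fix $uv$ and put $m=n-p-q$. By \eqref{basis}, this element survives
\begin{itemize}
\item in $R/Q^n$ exactly when $m>0$,
\item in the $j$th summand of $M_n$ exactly when $q<j\le q+m$,
\item in the $i$th summand of $M_{n-1}$ exactly when $q<i<q+m$.
\end{itemize}
So its sequence is zero if $m\le0$, and otherwise is
$$0\to k\to k^m\to k^{m-1}\to0,$$
with the diagonal map followed by the map of consecutive differences. This is exact.
\end{proof}

\begin{theorem}\label{main}
For every $n\ge1$,
\begin{align*}
\depth R/Q^n\ge\min_{\substack{1\le i\le n-1\\ 1\le j\le n}}
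\{&\depth A/I^{n-i}+\depth B/J^i+1,\\[-3mm]
&\depth A/I^{n-j+1}+\depth B/J^j\},\\[1mm]
\reg R/Q^n\le\max_{\substack{1\le i\le n-1\\ 1\le j\le n}}
\{&\reg A/I^{n-i}+\reg B/J^i+1,\\[-3mm]
&\reg A/I^{n-j+1}+\reg B/J^j\}.
\end{align*}
\end{theorem}

\begin{proof}
By Lemma \ref{tensor}, the right-hand sides are $\min\{\depth M_{n-1}+1,\depth M_n\}$ and $\max\{\reg M_{n-1}+1,\reg M_n\}$. Apply \eqref{ses} to Proposition \ref{sequence}.
\end{proof}

\begin{remark}
The proof uses only that the powers of $I$ and $J$ form descending chains and that $Q^n=\sum_{a+b=n}I^aJ^b$. It thus also proves the version for arbitrary filtrations in \cite[Theorem 4.2]{HNTT}.
\end{remark}

\section{Depth and regularity of $(I+J)^n/(I+J)^{n+1}$}

The basis above also yields \cite[Theorem 3.3]{HTT}. For other proofs of the underlying decomposition, see \cite[Section 2]{NV}, where a gap in the original argument is repaired, and \cite[Proposition 3.3]{HNTT}.

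\begin{theorem}\label{quotient}
For every $n\ge1$,
\begin{align*}
\depth Q^n/Q^{n+1}&=\min_{i+j=n}\{\depth I^i/I^{i+1}+\depth J^j/J^{j+1}\},\\
\reg Q^n/Q^{n+1}&=\max_{i+j=n}\{\reg I^i/I^{i+1}+\reg J^j/J^{j+1}\}.
\end{align*}
\end{theorem}

\begin{proof}
Multiplication defines a map of graded $R$-modules
$$\bigoplus_{i+j=n}I^i/I^{i+1}\otimes_kJ^j/J^{j+1}\longrightarrow Q^n/Q^{n+1}.$$
The $u\otimes v$ whose orders add up to $n$ form a basis of the source. By \eqref{basis}, their images $uv$ form a basis of the target. So the map is an isomorphism, and Lemma \ref{tensor} applies.
\end{proof}

\section{Asymptotic behavior of depth}

We use Brodmann's theorem \cite{Br}: for a proper ideal $L$ of a Noetherian local ring $S$, or a proper homogeneous ideal of a polynomial ring $S$, the number $\depth S/L^n$ is constant for $n\gg0$. We also need a standard consequence of the Artin--Rees lemma.

\begin{lemma}\label{AR}
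For fixed $q,c\ge1$, the natural map $\Tor^B_q(k,B/J^b)\to\Tor^B_q(k,B/J^c)$ is zero for $b\gg0$.
\end{lemma}

\begin{proof}
Let $(K,\partial)$ be the Koszul resolution of $k$ over $B$. By Artin--Rees, $J^bK_{q-1}\cap\partial K_q\subseteq\partial(J^cK_q)$ for $b\gg0$. If $z\in K_q$ is a cycle modulo $J^b$, then $\partial z=\partial w$ for some $w\in J^cK_q$. Since $q\ge1$, the cycle $z-w$ is a boundary. Hence $z$ is a boundary modulo $J^c$.
\end{proof}

The next result is \cite[Theorem 4.6]{HTT}.

\begin{theorem}\label{limit}
Put $\alpha_a=\depth A/I^a$ and $\beta_b=\depth B/J^b$ for $a,b\ge1$, and let $\alpha_\infty$ and $\beta_\infty$ be their eventual values. Then
$$\lim_{n\to\infty}\depth R/Q^n=\min\Big\{\alpha_\infty+\min_{b\ge1}\beta_b,\ \min_{a\ge1}\alpha_a+\beta_\infty\Big\}.$$
\end{theorem}

\begin{proof}
Call the right-hand side $\delta$. If $a+b$ is large, then $\alpha_a=\alpha_\infty$ or $\beta_b=\beta_\infty$, so $\alpha_a+\beta_b\ge\delta$. By Theorem \ref{main}, the limit is at least $\delta$.

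For the converse, we may assume by symmetry that $\delta=\alpha_a+\beta_\infty$, where $a$ is the first index at which $\alpha_a$ is minimal. Put $p=r-\alpha_a$ and $q=s-\beta_\infty$. Note that $q\ge1$, since $J\ne0$. By the choice of $a$, there is a nonzero $\xi\in\Tor_p^A(k,A/I^a)$, while $\Tor^A_p(k,A/I^{a-1})=0$.

The spaces $\Tor_q^B(k,B/J^b)$ are nonzero for $b\gg0$. By Lemma \ref{AR}, there are therefore infinitely many $b$ for which some nonzero $\eta\in\Tor^B_q(k,B/J^b)$ maps to zero in $\Tor^B_q(k,B/J^{b-1})$. For $n=a+b-1$, Lemma \ref{tensor} shows that $\xi\otimes\eta$ is a nonzero element of $\Tor^R_{p+q}(k,M_n)$ killed by the map induced by $\varphi$. By Proposition \ref{sequence}, it comes from $\Tor^R_{p+q}(k,R/Q^n)$. Thus $\depth R/Q^n\le r+s-p-q=\delta$ for infinitely many $n$.
\end{proof}

\begin{remark}
The depth statements of Theorems \ref{main}, \ref{quotient} and \ref{limit} also hold for non-homogeneous ideals after localizing at the origin, as is noted in \cite{HTT}. The proofs above cover this case. Indeed, every ideal of the localization is extended from the polynomial ring, the basis argument and the K\"unneth formula need no grading, and $\Tor(k,-)$ is unchanged by this localization.
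\end{remark}

\section{Asymptotic behavior of regularity}

By \cite{CHT,Ko}, there are integers $c,d\ge1$ and $e,f$ such that $\reg I^n=dn+e$ and $\reg J^n=cn+f$ for $n\gg0$. Let $\lin(I)$ and $\lin(J)$ be the least positive integers from which these equalities hold. Assume that $c\ge d$, and put
$$e^*=\max_{1\le a\le\lin(I)}\{\reg I^a-ca\},\qquad f^*=\max_{1\le b\le\lin(J)}\{\reg J^b-db\}.$$
The following contains \cite[Theorem 5.6 and Proposition 5.7]{HTT}. The division of the maximum into two ranges in the proof follows \cite[Proposition 5.5]{HTT}.

\begin{theorem}
For $n\ge\lin(I)+\lin(J)$,
$$\reg Q^n=\max\{c(n+1)+f+e^*,\ d(n+1)+e+f^*\}-1.$$
In particular, if $c>d$, then $\reg Q^n=c(n+1)+f+e^*-1$ for $n\gg0$.
\end{theorem}

\begin{proof}
By Lemma \ref{tensor}, $\reg M_n+2$ is the maximum of $\reg I^a+\reg J^b$ over $a,b\ge1$ with $a+b=n+1$. Suppose that $n\ge\lin(I)+\lin(J)-1$.

If $b\le\lin(J)$, then $a\ge\lin(I)$, and the sum equals $d(n+1)+e+(\reg J^b-db)$. Its maximum in this range is $d(n+1)+e+f^*$. If $b\ge\lin(J)$, the sum equals $c(n+1)+f+(\reg I^a-ca)$. Here $a$ takes all the values $1,\dots,\lin(I)$, and $\reg I^a-ca$ does not increase afterwards. So the maximum in this range is $c(n+1)+f+e^*$. Therefore
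$$\reg M_n=\max\{c(n+1)+f+e^*,\ d(n+1)+e+f^*\}-2.$$

For $n\ge\lin(I)+\lin(J)$ it follows that $\reg M_{n-1}<\reg M_n$. Proposition \ref{sequence} now gives $\reg R/Q^n\le\reg M_n$, by \eqref{ses}. It also gives $\reg M_n\le\max\{\reg R/Q^n,\reg M_{n-1}\}$. Hence $\reg R/Q^n=\reg M_n$, and $\reg Q^n=\reg M_n+1$.
\end{proof}

\end{document}
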